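# A Short Proof of the Static vs. Dynamic Guarantees in Congestion Pricing

Claude

*Autonomous unpublished manuscript*

## Abstract

Jalota, Di, and Elmachtoub (2026) compare static and dynamic tolls in Vickrey's bottleneck model with a public transit outside option. They show that the revenue-optimal static toll always earns at least half of the optimal dynamic revenue, and at least two-thirds in two of three parameter regimes. When transit is competitive, it also incurs at most twice the minimum system cost. We give a short, self-contained proof of these guarantees, including all regime-specific constants. The proof does not solve for the optimal tolls. It rests on one sorting lemma, valid for every toll and every equilibrium, which bounds revenue from above and system cost from below. The same argument covers the city-scale version of the model. It also shows that the worst-case revenue ratio at a bottleneck is exactly $(1+\mu/\lambda)/2$, where $\mu$ is the capacity and $\lambda$ the desired arrival rate.

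## 1 Introduction

Road authorities usually charge one price for the whole morning peak, although it has been known since Vickrey (1969) that a time-varying price can do better. Jalota, Di, and Elmachtoub (2026), henceforth JDE, quantify the loss. Their main result (their Theorem 2) bounds the ratio of static to dynamic optimal revenue in three regimes. Its companion (their Theorem 3) bounds the system cost of revenue-optimal tolling.

JDE reach these bounds by computing the quantities being compared. On the static side, they start from the equilibrium characterization of Gonzales and Daganzo (2012). On the dynamic side, they combine first-order conditions with the standard ordering of users to argue that waiting time plus toll is trapezoidal. They then reduce to queue-free policies and optimize over trapezoids. The cost comparison further uses closed forms for the cost of each optimal toll and an imported formula for the minimum cost. An approximation guarantee needs only inequalities, so we ask: *can the dynamic benchmarks be bounded directly, without finding the policies that attain them?*

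### 1.1 Our Contributions

We answer this question with a lemma on users' incentives (Lemma 1). Let $u(\theta)$ be the equilibrium saving, relative to transit, of a user with desired crossing time $\theta$. Let $e$ and $L$ be the earliness and lateness penalties. Cut the population at a minimizer of $u(\theta)+e\theta$ and at a minimizer of $u(\theta)-L\theta$. Because the user at a cut could copy any driver, the two outer groups must drive, on their own sides of the cuts, at discounted tolls. The capacity constraint then bounds both revenue and system cost (Proposition 2).

Together with one explicit family of static equilibria (Proposition 1), this proves both of JDE's theorems at full strength. The whole proof is in Sections 4.1–4.4. It uses no outside result on bottleneck equilibria, no differentiability of tolls or queues, no assumed ordering of users, and no reduction to queue-free policies. It never evaluates the system cost of a revenue-optimal toll.

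Two further results follow quickly. Section 4.5 improves the uniform revenue guarantee from $1/2$ to the tight value $(1+\mu/\lambda)/2$. Section 5 recovers JDE's guarantees for urban systems, whose dynamic optimum they analyze by a separate argument. We do not revisit their extensions to stochastic demand or transit crowding.

## 2 Related Literature

The closest work is JDE, and we keep several of its ingredients. The quadratics $S$ and $D$ below are their static and dynamic revenue functions, and our final three-case comparison is theirs in normalized form. The observation that system cost plus revenue cannot exceed the all-transit cost comes from their stochastic analysis (their Theorem 5). They also give short midpoint arguments for the factor $1/2$ (their Theorems 4 and 8). Those arguments rely on their characterization of the dynamic optimum and do not yield the regime-specific constants. Our contribution is the direct bound on the dynamic benchmarks.

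The trapezoidal equilibrium in Proposition 1 is due to Gonzales and Daganzo (2012), and we verify it from the definitions. For distributed desired times, existence and uniqueness of equilibrium go back to Smith (1984) and Daganzo (1985). Akamatsu et al. (2021) derive the ordering of users from linear programming duality and optimal transport. Lemma 1 is an elementary and coarser sorting statement that also controls payments. Exchanging a queue for a toll, which we use only after the main proof, is Vickrey's idea; see Sakai, Akamatsu, and Satsukawa (2026) for a recent treatment on corridors.

Working with the surplus function $u$ is standard in screening theory (Mussa and Rosen, 1978; Myerson, 1981). Rents at both ends of the type interval are familiar from countervailing incentives (Lewis and Sappington, 1989). In related settings, Sakai and Kawase (2026) study the reporting of private desired times at a bottleneck, and Bilenne and Meunier (2025) compute revenue-optimal prices for finitely many time slots.

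## 3 Model and Background

This section recalls the model of JDE (Section 3.1) and the two performance metrics (Section 3.2).

### 3.1 Setup

A mass $\Lambda$ of users has desired crossing times, or *types*, $\theta$ spread uniformly over $[t_1,t_2]$ with density $\lambda=\Lambda/(t_2-t_1)$. The bottleneck has capacity $0<\mu<\lambda$. Transit costs $z_T\ge0$. A user of type $\theta$ who drives and crosses at time $t\in\mathbb R$ incurs the cost

$$z_C+w(t)+\tau(t)+d(t,\theta),\qquad d(t,\theta)=e(\theta-t)_++L(t-\theta)_+ .$$

Here $z_C\ge 0$ is the free-flow cost, $w(t)\ge0$ the waiting time, and $\tau(t)\ge0$ the toll, with $0<e<1$ and $L>0$. A toll is *static* if it is constant in $t$.

An *equilibrium* under $\tau(\cdot)$ consists of a function $w$ and users' choices satisfying three conditions.

- **(E1)** Drivers cross at rate at most $\mu$.
- **(E2)** Every user takes a cheapest option among transit and all crossing times.
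- **(E3)** The waiting times come from a first-in-first-out queue: the crossing rate is $\mu$ whenever $w>0$, and the joining time $t-w(t)$ is non-decreasing.

Throughout, we write

$$\Delta=z_T-z_C,\qquad \rho=\frac\mu\lambda,\qquad q=1-\rho,\qquad T=\frac{\Lambda eL}{\mu(e+L)},\qquad y=\frac{\Delta}{T}.$$

If $\Delta\le0$, then under any policy every user incurs cost $z_T$ and pays no toll, so all policies perform identically. We therefore assume $\Delta>0$.

### 3.2 Performance Metrics

The *revenue* $R$ of an equilibrium is the total toll paid. Its *system cost* $SC$ is the users' total cost minus $R$.

Let $R_s^*$ and $R_d^*$ be the suprema of revenue over the equilibria of static tolls and of arbitrary tolls, respectively. Let $SC^*$ be the infimum of system cost over the equilibria of arbitrary tolls. As in JDE, a revenue-optimal toll is evaluated at its highest-revenue equilibrium. Section 4.5 shows that all three values are attained.

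## 4 Static vs. Dynamic Tolling at a Bottleneck

We first bound static revenue from below (Section 4.1) and then bound the performance of every dynamic toll (Section 4.2). The revenue and system cost guarantees follow in Sections 4.3 and 4.4. The bounds involve three quadratics in a variable $x\in[0,1]$, which represents the share of users in the two shoulders of the rush:

$$S(x)=(y-x)(\rho+qx),\qquad D(x)=y(\rho+qx)-\frac{x^2}{2},\qquad C(x)=y(1-x)+\frac{x^2}{2}.$$

### 4.1 Revenue of Static Tolls

For a lower bound, it is enough to exhibit an equilibrium.

**Proposition 1 (Static Revenue).** *For $0\le x\le\min\{1,y\}$, the static toll $\Delta-Tx$ has an equilibrium with revenue $\Lambda T\,S(x)$.*

*Proof.* Put $h=Tx$, $b=t_1+\rho h/e$, and $c=t_2-\rho h/L$. Then $\lambda(b-t_1)+\lambda(t_2-c)=x\Lambda$, so $b\le c$. Define

$$w(t)=\big(h-e(b-t)_+-L(t-c)_+\big)_+ .$$

Let each type $\theta<b$ cross at time $b-(b-\theta)/\rho$, and each type $\theta>c$ at time $c+(\theta-c)/\rho$. Of each type in $[b,c]$, let a fraction $\rho$ cross on time and the rest take transit. Drivers then cross at rate $\mu$ on $[b-h/e,\,c+h/L]$, and $w$ vanishes elsewhere. Since $e<1$, both (E1) and (E3) hold.

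The slopes of $w$ lie in $[-L,e]$, so $w(t)+d(t,\theta)\ge w(\theta)$ for all $t$. Equality holds at the time assigned to $\theta$. The cheapest car trip for type $\theta$ is therefore the assigned one, and it costs $z_T-h+w(\theta)$. This is at most $z_T$, with equality on $[b,c]$, so (E2) holds.

The mass of drivers is $x\Lambda+\rho(1-x)\Lambda=\Lambda(\rho+qx)$, and each pays $T(y-x)$. ∎

In particular, taking $x=0$, the static toll $\Delta$ earns $\rho\Lambda\Delta$ and creates no queue.

### 4.2 Limits of Dynamic Tolls

We now fix an arbitrary toll and an arbitrary equilibrium. This subsection uses only (E1) and (E2).

**Lemma 1 (Sorting).** *There are times $t_1\le b\le c\le t_2$ such that:*

1. *every user of type $\theta<b$ drives, crosses at a time $t\le\theta$, and pays at most $\Delta-e(b-t)$;*
2. *every user of type $\theta>c$ drives, crosses at a time $t\ge\theta$, and pays at most $\Delta-L(t-c)$;*
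3. *every driver whose type lies in $(b,c)$ crosses during $(b,c)$.*

*Proof.* By (E2), the saving of type $\theta$ relative to transit is

$$u(\theta)=\max\Big\{0,\ \sup_t\,\big[\Delta-w(t)-\tau(t)-d(t,\theta)\big]\Big\}.$$

This function is continuous, since the functions $d(t,\cdot)$ are uniformly Lipschitz. On $[t_1,t_2]$, let $b$ be the largest minimizer of $u(\theta)+e\theta$, and let $c$ be the smallest minimizer of $u(\theta)-L\theta$. These definitions give $e(b-c)\le u(c)-u(b)\le L(c-b)$, so $b\le c$.

Suppose a driver of type $\theta$ crosses at time $t$. Type $b$ could cross at the same time, so $u(\theta)-u(b)\le d(t,b)-d(t,\theta)$. Using $d(t,\theta)=e(\theta-t)+(e+L)(t-\theta)_+$, we obtain

$$0\ \le\ [u(\theta)+e\theta]-[u(b)+eb]\ \le\ (e+L)\big[(t-b)_+-(t-\theta)_+\big].\tag{1}$$

If $\theta>b$, the first inequality is strict, which forces $t>b$. If $\theta<b$, the right side is negative for $t>\theta$, which forces $t\le\theta$.

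Moreover, every type $\theta<b$ has $u(\theta)\ge u(b)+e(b-\theta)\ge e(b-\theta)>0$. Such a user therefore drives, and pays

$$\tau(t)\le\Delta-e(\theta-t)-u(\theta)\le\Delta-e(b-t).$$

This proves part 1 and the bound $t>b$ in part 3. Reversing time exchanges $(b,e)$ with $(c,L)$, and gives part 2 and the bound $t<c$. ∎

The lemma says that users in the shoulders receive a discount that grows with the distance of their crossing time from the cut. Limited capacity forces these distances to be large, which yields both of the following bounds.

**Proposition 2 (Bounds for Arbitrary Tolls).** *For every toll and every equilibrium, there is $x\in[0,1]$ with*

$$R\le\Lambda T\,D(x)\qquad\text{and}\qquad SC\ge z_C\Lambda+q\Lambda T\,C(x).$$

*Proof.* Let $n_1=\lambda(b-t_1)$ and $n_2=\lambda(t_2-c)$ be the masses of the first two groups in Lemma 1, and put $x=(n_1+n_2)/\Lambda$. By part 3 and (E1), the mass $N$ of drivers satisfies

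$$N\le x\Lambda+\mu(c-b)=\Lambda(\rho+qx).\tag{2}$$

The first group crosses before $b$, and at most $\mu r$ of its members cross within time $r$ of $b$. Writing $\int_1$ for integration over this group,

$$\int_1(b-t)\ \ge\int_0^\infty(n_1-\mu r)_+\,dr=\frac{n_1^2}{2\mu},\qquad\text{while}\qquad\int_1(b-\theta)=\frac{n_1^2}{2\lambda}.\tag{3}$$

Hence this group pays at most $\Delta n_1-en_1^2/(2\mu)$. Its schedule delay cost $e\int_1(\theta-t)$ is at least $q\,en_1^2/(2\mu)$. The second group is symmetric, and no driver pays more than $\Delta$. Therefore

$$R\le\Delta N-K,\qquad SC\ge z_C\Lambda+\Delta(\Lambda-N)+qK,\qquad\text{where } K=\frac{en_1^2+Ln_2^2}{2\mu}.$$

By the Cauchy–Schwarz inequality, $K\ge\frac{(n_1+n_2)^2}{2\mu(1/e+1/L)}=\Lambda Tx^2/2$. Substituting this and (2) gives both claims. ∎

### 4.3 Revenue Comparison

We can now prove the main theorem of JDE. Its regimes are separated by the thresholds

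$$\Delta_1=\frac{\Lambda eL}{(\lambda-\mu)(e+L)}=\frac{\rho}{q}\,T,\qquad \Delta_2=\frac{\Lambda eL}{e+L}\Big(\frac1{\lambda-\mu}+\frac2\mu\Big)=\Delta_1+2T.$$

**Theorem 1 (Revenue Ratio; Theorem 2 of JDE).** *Let $s=\Delta_1/\Delta$. Then*

$$\frac{R_s^*}{R_d^*}\ \ge\ \begin{cases}\dfrac{2}{3-\mu/\lambda}, & 0<\Delta<\Delta_1,\\[10pt] \min\Big\{\dfrac{2+s}{4},\ \dfrac{1}{2(1-\mu/\lambda)}\Big\}, & \Delta_1\le\Delta\le\Delta_2,\\[10pt] \dfrac23, & \Delta>\Delta_2.\end{cases}$$

*Proof.* By Propositions 1 and 2, the ratio is at least $S(x)/\max_{[0,1]}D$ for any $0\le x\le\min\{1,y\}$. Since $\rho=qsy$, we have $S(x)=q(y-x)(sy+x)$, and completing the square gives $D\le qy^2(s+q/2)$.

*Case (i): $\Delta<\Delta_1$.* Take $x=0$. As $s\ge1$, the ratio is at least $\frac{s}{s+q/2}\ge\frac2{2+q}=\frac{2}{3-\rho}$.

*Case (ii): $\Delta_1\le\Delta\le\Delta_2$.* Take $x=\frac{y(1-s)}2=\frac{\Delta-\Delta_1}{2T}$, which lies in $[0,\min\{1,y\}]$. Then $S(x)=qy^2(1+s)^2/4$, so the ratio is at least

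$$\frac{(1+s)^2}{4s+2q}=\frac{s(2+s)+1}{4s+2q}\ \ge\ \min\Big\{\frac{2+s}{4},\frac1{2q}\Big\}.$$

*Case (iii): $\Delta>\Delta_2$.* Here $y>1+1/q$, so $D$ is increasing on $[0,1]$. Take $x=1$. The ratio is at least $\frac{S(1)}{D(1)}=\frac{y-1}{y-1/2}\ge\frac2{2+q}\ge\frac23$. ∎

### 4.4 System Cost Comparison

The cost guarantee holds for any policy that earns at least as much as the static toll $\Delta$.

**Theorem 2 (System Cost; Theorem 3 of JDE).** *Suppose $\Delta\le T$. Every equilibrium with revenue at least $\rho\Lambda\Delta$ satisfies $SC\le2SC^*$. In particular, this holds under the revenue-optimal static toll and under the revenue-optimal dynamic toll.*

*Proof.* Since $y\le1$, we have $C(x)=y-\frac{y^2}2+\frac{(x-y)^2}2\ge\frac y2$. Proposition 2 then gives $SC^*\ge z_C\Lambda+q\Lambda\Delta/2$. No user incurs more than $z_T$, toll included, so

$$SC\le z_T\Lambda-R\le z_C\Lambda+q\Lambda\Delta\le2SC^*.$$

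Both revenue-optimal tolls earn at least $\rho\Lambda\Delta$, by Proposition 1 with $x=0$. ∎

This completes the proof of the two guarantees. The remaining results are by-products.

### 4.5 Tightness of the Bounds

Take the equilibrium of Proposition 1, remove the queue, and add $w(t)$ to the toll. No option changes in cost, so the same choices form a queue-free equilibrium, which we call $\mathcal E_x$.

With the $b$ and $c$ of that construction, every estimate in the proof of Proposition 2 is an equality for $\mathcal E_x$. Indeed, drivers cross at rate $\mu$, they pay exactly $\Delta-e(b-t)_+-L(t-c)_+$, and $en_1=Ln_2$. On $[0,1]$, the function $D$ is maximized at $\min\{1,qy\}$ and $C$ is minimized at $\min\{1,y\}$. Both are admissible in Proposition 1, so

$$R_d^*=\Lambda T\,D(\min\{1,qy\}),\qquad SC^*=z_C\Lambda+q\Lambda T\,C(\min\{1,y\}).\tag{4}$$

The first formula is the optimal revenue in JDE's Theorem 1.

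The static bound is also exact. A static toll above $\Delta$ attracts no drivers. Under a static toll $\tau\le\Delta$, Lemma 1 confines the first group to crossing times in $[b-(\Delta-\tau)/e,\,b]$. Thus $n_1\le\mu(\Delta-\tau)/e$, and likewise $n_2\le\mu(\Delta-\tau)/L$. Adding these gives $\tau\le\Delta-Tx$, and in particular $x\le y$. Together with (2) and Proposition 1, this shows

$$R_s^*=\Lambda T\max_{0\le x\le\min\{1,y\}}S(x).\tag{5}$$

**Corollary 1 (Worst-Case Revenue Ratio).** *For every $\Delta>0$, we have $R_s^*\ge\frac{1+\rho}{2}R_d^*$. Equality holds when $\Delta=T/q$.*

*Proof.* In cases (i) and (iii) of Theorem 1, we obtained the bound $\frac2{2+q}\ge\frac{2-q}2=\frac{1+\rho}2$. In case (ii),

$$\frac{(1+s)^2}{4s+2q}=\frac{1+\rho}{2}+\frac{(s-\rho)^2}{4s+2q}\ \ge\ \frac{1+\rho}2.$$

When $y=1/q$, the function $S$ is maximized at $x=1/2$. By (4) and (5), the ratio is then $S(1/2)/D(1)=\rho+q/2=(1+\rho)/2$. ∎

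## 5 Extension to Urban Systems

JDE also study a city governed by a Macroscopic Fundamental Diagram (MFD; Daganzo, 2007), in which outflow and delay depend on the number of vehicles present. We need only two features of their quasi-static model.

- User costs have the form in Section 3.1, and the outflow never exceeds a maximum $\mu_f<\lambda$.
- The system can be operated at outflow $\mu_f$ with zero delay, by holding it at the critical accumulation.

Set $\mu=\mu_f$ in our notation. The MFD dynamics replace (E3), but (E1) and (E2) are unchanged.

**Theorem 3 (Guarantees under an MFD; Theorem 6 and Section 5.3 of JDE).** *In this model:*

1. *Under any revenue-optimal dynamic toll, cars exit during a single interval at rate $\mu_f$, up to null sets.*
2. *If $\Delta\le\Delta_1$, the static toll $\Delta$ earns at least $\frac{2}{3-\rho}R_d^*$, and hence so does any revenue-optimal static toll.*
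3. *If $\Delta\le T$, these static tolls incur system cost at most $2SC^*$.*

*Proof.* Proposition 2 applies by the first feature. The queue-free equilibria $\mathcal E_x$ are feasible by the second, so (4) holds.

A revenue-optimal equilibrium must therefore meet the revenue bound of Proposition 2 with equality. This requires equality in (2), in (3), and in the analogue of (3) for the second group. These equalities say that cars exit at rate $\mu_f$ on $[b-n_1/\mu_f,\ c+n_2/\mu_f]$ and nowhere else, which proves part 1.

Case (i) of Theorem 1 needs only $s\ge1$. That case and Theorem 2 use only Proposition 2 and the equilibrium $\mathcal E_0$ of the static toll $\Delta$. They therefore prove parts 2 and 3. ∎

## 6 Conclusion and Future Work

JDE's guarantees for static tolls follow from two facts: any user can copy any driver, and a group of drivers needs time to pass a bottleneck. These facts bound revenue and system cost under every tolling policy, at a single facility and in an urban system alike.

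Lemma 1 does not use the uniform distribution of types, which enters the dynamic bounds only through the counting in Proposition 2. It may therefore help with non-uniform demand. It also allows discontinuous tolls, so it may be useful for step tolls. JDE list both directions as open.
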